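\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title[Forbidden bipartite subgraphs: a short proof]{A short proof of the coloring bound for graphs with forbidden bipartite subgraphs}
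\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Bernshteyn, and Dhawan proved that a DP-cover whose cover graph is $K_{s,t}$-free and has maximum degree $d$ admits a proper coloring once its lists have size $(1+o(1))d/\log d$, even when $s$ and $t$ grow with $d$. We give a short proof of their theorem in the same range of parameters. In each round, the Lov\'asz Local Lemma selects an independent set of colors outright, so there are no conflicts to analyze. A Chernoff bound then takes the place of Talagrand's inequality, and the forbidden subgraph enters through a one-line count.
\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs and natural logarithms. A graph is \emphd{$F$-free} if it contains no copy of $F$, induced or otherwise. Alon, Krivelevich, and Sudakov \cite{AKS} conjectured that, for each fixed $F$, the $F$-free graphs of maximum degree $\Delta$ have chromatic number $O(\Delta/\log\Delta)$. Kim \cite{Kim} had obtained the bound $(1+o(1))\Delta/\log\Delta$ for graphs of girth at least $5$. Johansson \cite{Joh} had obtained the conjectured order of magnitude for $F=K_3$, and Molloy \cite{Mol} later brought the constant in that case down to $1+o(1)$. For bipartite $F$, the same constant was reached by Anderson, Bernshteyn, and Dhawan.

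\begin{theo}[\cite{ABD}]\label{theo:col}
Fix a bipartite graph $F$. As $\Delta\to\infty$, all $F$-free graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\Delta/\log\Delta$.
\end{theo}

Much more is now known about the conjecture. Dhawan, Janzer, and Methuku \cite{DJM} proved it for $3$-colorable $F$, and a preprint of OpenAI \cite{OAI} proves it for all $F$. Deng, Tang, and Yang \cite{DTY} obtain the constant $1+o(1)$ for every $3$-colorable $F$. They also report that a correspondence coloring theorem of Davies and Tan gives this constant for $F=K_{1,t,t}$.

The bounds just quoted concern a fixed $F$ and are expressed in terms of the degree of the graph being colored. The main theorem of \cite{ABD} allows $F$ to grow, and it restricts only the conflicts between colors. Its setting is DP-coloring, due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{defn}
A \emphd{DP-cover} $\cH=(L,H)$ of a graph $G$ consists of a graph $H$, whose vertices are called \emphd{colors}, and a partition of $V(H)$ into independent sets $L(v)$, $v\in V(G)$, called \emphd{lists}. The edges between $L(u)$ and $L(v)$ must form a matching, and there may be such edges only if $uv\in E(G)$. In particular,
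\begin{equation}\label{eq:matching}
\text{every color has at most one neighbor in each list.}
\end{equation}
A \emphd{proper $\cH$-coloring} selects a color $\phi(v)\in L(v)$ for every vertex $v$, with no two selected colors adjacent. A \emphd{proper partial $\cH$-coloring} does so for some of the vertices. We write $\chi_{DP}(G)$ for the least $\ell$ such that every DP-cover of $G$ with lists of size at least $\ell$ has a proper coloring.
\end{defn}

Our purpose is to give a short proof of the following result.

\begin{theo}[Anderson--Bernshteyn--Dhawan \cite{ABD}]\label{theo:main}
Put $\alpha=1/50$. Let $0<\eps\leq1$, let $d$ be an integer that is sufficiently large in terms of $\eps$, and let $s$, $t$ be positive integers with
\[
s\leq d^{\alpha\eps}\qquad\text{and}\qquad t\leq\frac{\alpha\eps\log d}{\log\log d}.
\]
Then a DP-cover $\cH=(L,H)$ of an arbitrary graph $G$ has a proper coloring provided that
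\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ is $K_{s,t}$-free,
\item $\Delta(H)\leq d$, and
\item every list has size at least $(1+\eps)d/\log d$.
\end{enumerate}
\end{theo}

In \cite{ABD}, the constant $\alpha$ is unspecified, and an upper bound on $\eps$ is left implicit (the proof there takes $\eps<1/100$). Some upper bound is necessary: if $\alpha\eps>1$, then $s=d+1$ is allowed, and $K_{d+1}$ with identical lists of size $d$ is a counterexample. The particular bound does not matter, since applying Theorem~\ref{theo:main} with $\eps/C$ covers the range $\eps\leq C$ with $\alpha/C$ in place of $\alpha$.

By \eqref{eq:matching}, we have $\Delta(H)\leq\Delta(G)$, and a copy of $K_{s,t}$ in $H$ meets each list at most once and so gives a copy in $G$. Hence Theorem~\ref{theo:main} has the following consequence, which contains Theorem~\ref{theo:col}.

\begin{corl}[\cite{ABD}]
Fix a bipartite graph $F$. As $\Delta\to\infty$, all $F$-free graphs $G$ of maximum degree $\Delta$ satisfy $\chi_{DP}(G)\leq(1+o(1))\Delta/\log\Delta$.
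\end{corl}

The proof in \cite{ABD} iterates Kim's Wasteful Coloring Procedure \cite[Chapter 12]{MR}, in which some vertices receive random colors and those involved in conflicts are uncolored again. The hard part is to show that the degree of a color after one round is concentrated. This is done with the K\H{o}v\'ari--S\'os--Tur\'an theorem, a random partition of each neighborhood, and two applications of a version of Talagrand's inequality with exceptional outcomes. The closest later work we know of is by Bradshaw, Dhawan, Methuku, and Wigal \cite{BDMW}. They prove a list coloring analogue in which, for fixed $t$, the parameter $s$ may be as large as $d/\log^{16t}d$, a range we do not address. Their argument dispenses with the random partition, but it keeps the same procedure, the K\H{o}v\'ari--S\'os--Tur\'an theorem, and Talagrand's inequality with exceptional outcomes.

We also color in rounds, but three changes remove most of the work.
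\begin{itemize}
\item \emph{Conflicts never occur.} We sample a set $A$ of colors and make each edge inside $A$ a bad event for the Local Lemma, alongside the failures of concentration. Nothing has to be uncolored, and a color leaves the cover exactly when $A$ meets a set that is fixed in advance.
\item \emph{Neighborhoods are cut into arbitrary blocks of polylogarithmic size $k$.} At most $sk^t$ colors have $t$ or more neighbors in a given block. Once these are ignored, each random choice affects at most $t$ members of the block, and a Chernoff bound applies.
\item \emph{There is no recursion to solve.} The quantity $\log\ell-(1+\eps/4)D/\ell$, where $\ell$ is the current list size and $D$ is the current degree bound, never decreases. The theorem follows by induction on $D$.
\end{itemize}

Several ingredients are borrowed. The round-by-round strategy is that of \cite{Kim}, and sampling colors independently goes back to Johansson (see \cite[Chapter 13]{MR}). Our dummy elements are a form of the equalizing coin flips of \cite{MR}. The ideas of splitting a neighborhood and of setting aside the colors with many neighbors in it come from \cite{ABD}, and our count of those colors is the first step of the argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. Using the Local Lemma to avoid many small events together with some very large and unlikely ones is familiar from Spencer's Ramsey bounds \cite{Spe}. What we add is the use of that device inside a round, and the simpler analysis it permits.

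The only result we use without proof is the Local Lemma. We collect the tools in \S\ref{sec:prelim}, describe one round in \S\ref{sec:procedure}, analyze it in \S\ref{sec:round}, and carry out the induction in \S\ref{sec:induction}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section, the probability space is generated by finitely many independent random variables, called \emphd{trials}, each taking finitely many values. Let $\mathcal{E}$ be a finite family of events, where each $E\in\mathcal{E}$ is determined by a nonempty set $\vbl(E)$ of trials. Write $E\sim E'$ if $E$ and $E'$ are different members of $\mathcal{E}$ that share a trial.

\begin{theo}[{Lov\'asz Local Lemma; \cite[Lemma 5.1.1]{AS}}]\label{theo:LLL}
If there are numbers $x_E\in[0,1)$ with $\P[E]\leq x_E\prod_{E'\sim E}(1-x_{E'})$ for all $E\in\mathcal{E}$, then some outcome avoids every event in $\mathcal{E}$.
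\end{theo}

We use it in the following standard form, which is checked one trial at a time.

\begin{corl}\label{corl:LLL}
Let $0<w\leq1/2$. If every trial $\xi$ satisfies
\[
\sum_{E\,:\,\xi\in\vbl(E)}\P[E]\,e^{2w|\vbl(E)|}\,\leq\,w,
\]
then some outcome avoids every event in $\mathcal{E}$.
\end{corl}

\begin{proof}
Take $x_E=\P[E]\,e^{2w|\vbl(E)|}$, so that $x_E\leq w\leq1/2$. Since $1-x\geq e^{-2x}$ on $[0,1/2]$, we get $\prod_{E'\sim E}(1-x_{E'})\geq e^{-2w|\vbl(E)|}$, and Theorem~\ref{theo:LLL} applies.
\end{proof}

Our one concentration inequality is a form of the Chernoff bound for read-$t$ families, due to Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS}. For completeness we include its known derivation from Finner's inequality \cite{Fin} (see also \cite{PRW}).

\begin{lemma}\label{lemma:chernoff}
Let $X_1,\ldots,X_m$ be $\{0,1\}$-valued functions of the trials, at most $t$ of which depend on any one trial. Put $X=\sum_iX_i$ and $\mu=\E[X]$. For $0<\delta\leq1$,
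\[
\P\big[|X-\mu|\geq\delta\mu\big]\,\leq\,2\exp\left(-\frac{\delta^2\mu}{4t}\right).
\]
\end{lemma}

\begin{proof}
Finner's inequality says that $\E[\prod_if_i]\leq\prod_i\E[f_i^t]^{1/t}$ for nonnegative functions $f_i$, at most $t$ of which depend on any one trial. To prove it, let $\E_\xi$ denote averaging over a single trial $\xi$ and put $g_i=\E_\xi[f_i^t]^{1/t}$. H\"older's inequality, applied to the at most $t$ factors that depend on $\xi$, gives $\E_\xi[\prod_if_i]\leq\prod_ig_i$. The $g_i$ satisfy the same hypothesis with one trial fewer, and $\E[g_i^t]=\E[f_i^t]$, so the inequality follows by induction on the number of trials.

Taking $f_i=e^{xX_i/t}$ with $|x|\leq1$, we obtain
\[
\E\big[e^{xX/t}\big]\,\leq\,\prod_i\big(1+(e^x-1)\E[X_i]\big)^{1/t}\,\leq\,e^{(e^x-1)\mu/t}\,\leq\,e^{(x+x^2)\mu/t}.
\]
Markov's inequality with $x=\pm\delta/2$ now bounds the two tails.
\end{proof}

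\section{The Conflict-Free Coloring Procedure}\label{sec:procedure}

From now on $d$ is a large integer, and
\[
\lambda=\log d,\qquad \delta=\lambda^{-2},\qquad \eta=\lambda^{-6},\qquad k=\lceil\lambda^{13}\rceil.
\]
These parameters stay the same in all rounds. The next lemma describes a single round.

\begin{lemma}\label{lemma:round}
Let $d$ be sufficiently large, and let $D$, $\ell$, $s$, $t$ be positive integers with
\begin{equation}\label{eq:hyp}
D\leq d,\qquad D/\lambda\leq\ell\leq11D,\qquad t\leq\lambda,\qquad sk^t\leq\delta D.
\end{equation}
Let $\cH=(L,H)$ be a DP-cover of $G$ in which $H$ is $K_{s,t}$-free, $\Delta(H)\leq D$, and all lists have size $\ell$. Then we can find a proper partial $\cH$-coloring $\phi$ and, for each uncolored vertex $v$, a set $L'(v)\subseteq L(v)$ of colors with no neighbor in the image of $\phi$, such that
\[
|L'(v)|\,\geq\,\ell':=\big(1-(1+\delta)\eta\big)\ell
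\qquad\text{and}\qquad
\Delta(H')\,\leq\,D':=\big(1-(1-4\delta)(1+\ell/D)\eta\big)D.
\]
Here $H'$ is the subgraph of $H$ induced by the union of the sets $L'(v)$.
\end{lemma}

To treat all colors alike, give each color $c$ its own $D-\deg_H(c)$ new \emphd{dummy elements}, and let $N^*(c)$ consist of these together with $N_H(c)$. Let $\Omega$ be the set of all colors and dummy elements. For $c\in L(v)$, put $B(c)=N^*(c)\cup L(v)$. As lists are independent,
\[
|N^*(c)|=D\qquad\text{and}\qquad|B(c)|=D+\ell.
\]

\begin{mdframed}
\noindent\textit{Conflict-Free Coloring Procedure}

\smallskip
\noindent\textbf{Input:} A set $A\subseteq\Omega$ that contains no two adjacent colors.

\smallskip
\noindent\textbf{Output:} A proper partial $\cH$-coloring $\phi$ and lists $L'(v)$ for the uncolored vertices.
\begin{enumerate}
\item If $L(v)$ meets $A$, let $\phi(v)$ be any color in $L(v)\cap A$.
\item Otherwise, leave $v$ uncolored and put $L'(v)=\{c\in L(v):N^*(c)\cap A=\emptyset\}$.
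\end{enumerate}
\end{mdframed}

Clearly $\phi$ is proper, and no color of $L'(v)$ has a neighbor in its image. Moreover,
\begin{equation}\label{eq:survive}
V(H')=\{c\in V(H):B(c)\cap A=\emptyset\}.
\end{equation}

We will choose $A$ to resemble a random set of density $p=\eta/D$. Each remaining list should then lose about a fraction $pD=\eta$ of its colors, and each neighborhood about a fraction $p(D+\ell)=(1+\ell/D)\eta$. Thus $\log\ell$ and $D/\ell$ should each drop by about $\eta$ in a round. At the start, $\log\ell$ exceeds $D/\ell$ by a constant factor, so $D/\ell$ becomes small while the lists are still long. At that point a classical observation of Alon \cite{Alo} finishes the coloring.

\begin{prop}\label{prop:finish}
A DP-cover $(L,H)$ with $\Delta(H)\leq D$ and all lists of size $\ell\geq\max\{11D,1\}$ has a proper coloring.
\end{prop}

\begin{proof}
Pick one color from each list, uniformly and independently. For each edge of $H$, the event that both its ends are picked has probability $\ell^{-2}$ and is determined by two trials. Each trial is involved in at most $\ell D$ of these events. Since $eD/\ell\leq1/4$, Corollary~\ref{corl:LLL} applies with $w=1/4$.
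\end{proof}

\section{Proof of Lemma \ref{lemma:round}}\label{sec:round}

Assume the hypotheses of Lemma~\ref{lemma:round} and put $p=\eta/D$. Note that \eqref{eq:hyp} gives $k\leq\delta D\leq\ell$. For each color $c$, fix arbitrarily $\lfloor\deg_H(c)/k\rfloor$ disjoint $k$-element subsets of $N_H(c)$, and call them the \emphd{blocks} of $c$. For a block $S$, let $Z_S$ be the set of colors with at least $t$ neighbors in $S$. Any $t$ colors have fewer than $s$ common neighbors, so
\begin{equation}\label{eq:count}
|Z_S|\,\leq\,s\binom{k}{t}\,\leq\,sk^t\,\leq\,\delta D.
\end{equation}
We make no other use of the assumption that $H$ is $K_{s,t}$-free.

A \emphd{test} is an indexed family of subsets of $\Omega$ of one of the following two kinds:
\begin{itemize}
\item the \emphd{list test} $\big(N^*(c):c\in L(v)\big)$ of a vertex $v$;
\item the \emphd{block test} $\big(B(c)\setminus Z_S:c\in S\big)$ of a block $S$.
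\end{itemize}
The \emphd{weight} of a test $T=(B_1,\ldots,B_m)$ is $\sigma=p\sum_i|B_i|$. A set $A\subseteq\Omega$ \emphd{passes} $T$ if the number of indices $i$ with $B_i\cap A\neq\emptyset$ lies between $(1-2\delta)\sigma$ and $(1+\delta)\sigma$. We will prove the following two statements.

\begin{lemma}\label{lemma:test}
Let $A$ contain each element of $\Omega$ independently with probability $p$. If a test has weight $\sigma$, then $\sigma\geq\lambda^7/2$, and $A$ fails the test with probability at most $2\exp(-\sigma/(5\lambda^5))$.
\end{lemma}

\begin{lemma}\label{lemma:exists}
Some set $A\subseteq\Omega$ passes every test and contains no two adjacent colors.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:round}]
Run the procedure with the set $A$ from Lemma~\ref{lemma:exists}. A list test has weight $pD\ell=\eta\ell$, so $|L'(v)|\geq\ell-(1+\delta)\eta\ell=\ell'$ for every uncolored $v$.

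By \eqref{eq:count}, a block test has weight at least $(1-\delta)p(D+\ell)k$. Hence, by \eqref{eq:survive}, at least $\rho k$ colors of each block lie outside $H'$, where
\[
\rho=(1-3\delta)p(D+\ell)=(1-3\delta)(1+\ell/D)\eta<1.
\]
The blocks of a color $c\in V(H')$ cover all but at most $k\leq\delta D$ of its neighbors in $H$. Therefore
\[
\deg_{H'}(c)\,\leq\,(1-\rho)\deg_H(c)+\rho k\,\leq\,\big(1-(1-\delta)\rho\big)D\,\leq\,D'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:test}]
Let $(B_1,\ldots,B_m)$ be the test. We first check that no element lies in more than $t$ of its sets. In a list test, the sets are disjoint by \eqref{eq:matching}. Now consider the test of a block $S$. The members of $S$ have a common neighbor, so by \eqref{eq:matching} they belong to different lists. A color outside $Z_S$ thus lies in at most one of these lists and in at most $t-1$ of the sets $N^*(c)$, $c\in S$. A dummy element lies in at most one set of the test.

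For both kinds of test, $m\geq k$ and $(1-\delta)D\leq|B_i|\leq12D$. In particular, $\sigma\geq(1-\delta)\eta k\geq\lambda^7/2$. Since $p|B_i|\leq12\eta\leq\delta$, the probability $1-(1-p)^{|B_i|}$ that $A$ meets $B_i$ lies between $(1-\delta)p|B_i|$ and $p|B_i|$. So the number $X$ of sets met by $A$ has mean $\mu$ with $(1-\delta)\sigma\leq\mu\leq\sigma$, and the test is passed whenever $|X-\mu|<\delta\mu$. The bound now follows from Lemma~\ref{lemma:chernoff}, because $\delta^2/t\geq\lambda^{-5}$ and $\mu/4\geq\sigma/5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:exists}]
Choose $A$ as in Lemma~\ref{lemma:test}, with one trial for each element of $\Omega$. There is a bad event for each edge of $H$, that both its ends lie in $A$, and one for each test, that $A$ fails it. We apply Corollary~\ref{corl:LLL} with $w=3\eta p$. Fix an element $a\in\Omega$.

At most $D$ edge events involve $a$. Each has probability $p^2$ and is determined by two trials, so together they contribute at most $Dp^2e^{4w}\leq2\eta p$ to the sum in Corollary~\ref{corl:LLL}.

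A test of weight $\sigma$ is determined by the trials in the union of its sets, and there are at most $\sigma/p$ of these. As $2w\sigma/p=6\sigma/\lambda^6$, Lemma~\ref{lemma:test} shows that the test contributes at most
\[
2\exp\left(-\frac{\sigma}{5\lambda^5}+\frac{6\sigma}{\lambda^6}\right)\,\leq\,2\exp\left(-\frac{\sigma}{6\lambda^5}\right)\,\leq\,2e^{-\lambda^2/12}.
\]
There are at most $D+\ell\leq12D$ colors $c$ with $a\in B(c)$. Each of them lies in one list and in at most $D$ blocks, since it lies in at most one block of each of its neighbors. So at most $12D(D+1)\leq24d^2$ tests involve $a$, and together they contribute at most
\[
48d^2e^{-\lambda^2/12}\,\leq\,\eta^2/d\,\leq\,\eta p.
\]
The whole sum is therefore at most $3\eta p=w$, as required.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:induction}

Let $\eps$, $d$, $s$, $t$ be as in Theorem~\ref{theo:main}. For real $D\geq0$ and $\ell>0$, define
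\[
\Phi(D,\ell)=\log\ell-\left(1+\frac{\eps}{4}\right)\frac{D}{\ell}.
\]
This function decreases in $D$ and increases in $\ell$. For $\ell\geq(1+\eps)d/\lambda$ and large $d$,
\[
\Phi(d,\ell)\,\geq\,\lambda-\log\lambda-\frac{1+\eps/4}{1+\eps}\,\lambda\,\geq\,\frac{3\eps\lambda}{8}-\log\lambda\,\geq\,\frac{\eps\lambda}{3}.
\]
So the theorem is a consequence of the case $D=d$ of the following claim.

\begin{claim}
Let $0\leq D\leq d$ and $\ell\geq1$ be integers with $\Phi(D,\ell)\geq\eps\lambda/3$. A DP-cover $(L,H)$ has a proper coloring whenever $H$ is $K_{s,t}$-free, $\Delta(H)\leq D$, and all lists have size at least $\ell$.
\end{claim}

\begin{proof}
We use induction on $D$. Delete colors until every list has size exactly $\ell$. If $\ell\geq11D$, which includes the case $D=0$, then Proposition~\ref{prop:finish} applies. So assume that $\ell<11D$, and put $r=D/\ell$.

We first verify \eqref{eq:hyp}. The bound on $\Phi$ gives
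\[
D>\frac{\ell}{11}\geq\frac{d^{\eps/3}}{11}\qquad\text{and}\qquad r\leq\log(11d)-\frac{\eps\lambda}{3}\leq\lambda.
\]
Also $t\leq\lambda$. Since $k\leq\lambda^{14}$ and $\lambda^t\leq d^{\alpha\eps}$, we have $sk^t\leq d^{15\alpha\eps}=d^{3\eps/10}\leq\delta D$ for large $d$. We may therefore apply Lemma~\ref{lemma:round} to obtain $\phi$, $L'$, and $H'$.

Write $\ell'=(1-x)\ell$ and $D'=(1-y)D$, where $x=(1+\delta)\eta$ and $y=(1-4\delta)(1+1/r)\eta$. As $\delta r\leq1/\lambda$,
\[
r(y-x)=(1-4\delta-5\delta r)\eta\geq(1-6/\lambda)\eta.
\]
It follows that
\[
\frac{D'}{\ell'}=r-\frac{r(y-x)}{1-x}\leq r-(1-6/\lambda)\eta,
\qquad\text{while}\qquad
\log\ell'\geq\log\ell-\frac{x}{1-x}\geq\log\ell-(1+2\delta)\eta.
\]
For large $d$ we have $(1+\eps/4)(1-6/\lambda)\geq1+2\delta$, and hence
\[
\Phi(\lfloor D'\rfloor,\lceil\ell'\rceil)\,\geq\,\Phi(D',\ell')\,\geq\,\Phi(D,\ell)\,\geq\,\eps\lambda/3.
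\]
The pair $(L',H')$ is a DP-cover of the graph induced by the uncolored vertices. Its lists have size at least $\lceil\ell'\rceil$, and $H'$ is $K_{s,t}$-free with maximum degree at most $\lfloor D'\rfloor<D$. By the induction hypothesis it has a proper coloring. No color of $H'$ has a neighbor in the image of $\phi$, so this coloring and $\phi$ together form a proper coloring of $(L,H)$.
\end{proof}

\begin{thebibliography}{BDMW25}

\bibitem[Alo88]{Alo}
N. Alon, \emph{The linear arboricity of graphs}, Israel J. Math. \textbf{62} (1988), 311--325.

\bibitem[AKS99]{AKS}
N. Alon, M. Krivelevich, and B. Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem[AS16]{AS}
N. Alon and J.H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem[ABD23]{ABD}
J. Anderson, A. Bernshteyn, and A. Dhawan, \emph{Colouring graphs with forbidden bipartite subgraphs}, Combin. Probab. Comput. \textbf{32} (2023), 45--67.

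\bibitem[BDMW25]{BDMW}
P. Bradshaw, A. Dhawan, A. Methuku, and M.C. Wigal, \emph{Toward Vu's conjecture}, arXiv:2508.16818, 2025.

\bibitem[DTY26]{DTY}
Z. Deng, Q. Tang, and C. Yang, \emph{Colouring graphs with a forbidden three-colourable subgraph}, arXiv:2612.13245, 2026.

\bibitem[DJM25]{DJM}
A. Dhawan, O. Janzer, and A. Methuku, \emph{Independent sets and colorings of $K_{t,t,t}$-free graphs}, arXiv:2511.17191, 2025.

\bibitem[DP18]{DP}
Z. Dvo\v{r}\'ak and L. Postle, \emph{Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8}, J. Combin. Theory Ser. B \textbf{129} (2018), 38--54.

\bibitem[Fin92]{Fin}
H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem[GLSS15]{GLSS}
D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, \emph{A tail bound for read-$k$ families of functions}, Random Structures Algorithms \textbf{47} (2015), 99--108.

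\bibitem[Joh96]{Joh}
A. Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report, 1996.

\bibitem[Kim95]{Kim}
J.H. Kim, \emph{On Brooks' theorem for sparse graphs}, Combin. Probab. Comput. \textbf{4} (1995), 97--132.

\bibitem[KST54]{KST}
T. K\H{o}v\'ari, V.T. S\'os, and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem[Mol19]{Mol}
M. Molloy, \emph{The list chromatic number of graphs with small clique number}, J. Combin. Theory Ser. B \textbf{134} (2019), 264--284.

\bibitem[MR02]{MR}
M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Correspondence coloring graphs with a forbidden clique}, preprint, \url{https://github.com/openai/math}, 2026.

\bibitem[PRW15]{PRW}
C. Pelekis, J. Ramon, and Y. Wang, \emph{H\"older-type inequalities and their applications to concentration and correlation bounds}, arXiv:1511.07204, 2015.

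\bibitem[Spe77]{Spe}
J. Spencer, \emph{Asymptotic lower bounds for Ramsey functions}, Discrete Math. \textbf{20} (1977), 69--76.

\end{thebibliography}

\end{document}
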